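\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\newcommand{\hp}{\mathbin{\#}}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\kk}{{\boldsymbol\kappa}}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[A positive formula for plethysm]{Symmetrized Heisenberg powers: from species to a positive formula for plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

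\begin{abstract}
The Schur functors of the Heisenberg product of species interpolate between inner and outer plethysm. We express every plethysm coefficient $\langle s_\nu[s_\kappa],s_\lambda\rangle$, up to hook products, as the mean square of a combination of $|\nu|!$ explicit determinants. For each fixed $\nu$, and with no restriction on $\kappa$ or $\lambda$, this gives a sum of nonnegative rational terms, each computable in polynomial time. Consequently an explicit multiple of the coefficient is in $\SP$, and its positivity can be decided in randomized polynomial time. We obtain the same conclusions for all components of the free Lie algebra on an irreducible representation, for Thrall's problem with bounded multiplicities, and for symmetrized Heisenberg powers at a bounded distance from the top degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General description of the paper}

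Aguiar, Ferrer Santos and Moreira \cite{AFM} joined the Cauchy and Hadamard products of species into a single operation, the Heisenberg product, and asked for its structure constants on Schur functions. All three products are symmetric. Hence the $m$-th power of a species splits further, under the action of $S_m$, and Figure~\ref{F:table} names the resulting operations.

\begin{figure}[ht]
\centering\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{|l||l|l|}\hline
Product of species & Structure constants & Symmetrized powers\\\hline\hline
Cauchy & Littlewood--Richardson & plethysm\\\hline
Hadamard & Kronecker & inner plethysm\\\hline
Heisenberg & Heisenberg & Definition~\ref{D:power}\\\hline
\end{tabular}
\caption{Three products and their Schur functors.}\label{F:table}
\end{figure}

The Littlewood--Richardson rule describes the upper left entry. Finding positive rules for its two neighbours, plethysm and the Kronecker product, are Problems 9 and 10 in Stanley's list \cite{Sta}. This paper concerns the first of them. Let $\nu\vdash m$, $\kappa\vdash k$ and $\lambda\vdash n=mk$, and put
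\[
a^\lambda_{\nu,\kappa}=\langle s_\nu[s_\kappa],s_\lambda\rangle .
\]
We call $\nu$ the outer partition and $\kappa$ the inner one.

For arbitrary $\kappa$ and $\lambda$, rules are known only for very small $\nu$. Carr\'e and Leclerc \cite{CL} settled $m=2$ by means of domino tableaux. The case $\nu=(2,1)$ can be reached through ribbon tableaux \cite{LLT,Iij} and Blasiak's rule for $3$-ribbons \cite{Bla}. We know of no earlier positive formula, and no efficient test of positivity, for $s_3[s_\kappa]$. Other results restrict $\kappa$ or $\lambda$. For fixed $m$, the coefficient is computable in polynomial time if $\kappa$ is a row \cite{KM,FI}, or if $\lambda$ has boundedly many rows \cite{CHPPW}. Pak, Panova and Swanson \cite{PPS} give a rule when $\lambda$ has two rows. When $m$ is allowed to grow, positivity is $\mathsf{NP}$-hard, already for $\kappa=(3)$ \cite{FI}. The general upper bounds are quantum: the coefficient is in $\#\mathsf{BQP}$ and its positivity is in $\mathsf{QMA}$ \cite{CHPPW}.

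Our starting point is a formula valid for all triples. Take matrices of indeterminates $A^{(1)},\dots,A^{(m)}$ and $B^{(1)},\dots,B^{(m)}$. For $\sigma\in S_m$, form the $n\times n$ determinant
\begin{equation}\label{E:delta}
\Delta_\sigma=\det\Bigl(A^{(\sigma(t))}_{r,i}\,B^{(t)}_{c,j}\Bigr).
\end{equation}
Its rows are indexed by the cells $(r,c)$ of $\lambda$. Its columns are indexed by the triples $(t,i,j)$, where $1\le t\le m$ and $(i,j)$ is a cell of $\kappa$. Both sets are ordered once and for all. Let $H_\lambda$ be the product of the hook lengths of $\lambda$.

\begin{theorem}\label{T:formula}
If the indeterminates are replaced by independent standard complex Gaussian variables, then
\[
a^\lambda_{\nu,\kappa}=\frac{1}{m!\,H_\nu H_\lambda H_\kappa^{\,m}}\;
\E\,\Bigl|\sum_{\sigma\in S_m}\chi^\nu(\sigma)\,\Delta_\sigma\Bigr|^2 .
\]
\end{theorem}

The expectation can be replaced, with no error, by a finite sum over matrices of Gaussian integers. This leads to the main result.

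\begin{theorem}\label{T:main}
Fix an outer partition $\nu$, and let $\kappa$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item There is a positive integer $N_\nu(n)$, computable in time polynomial in $n$, such that $N_\nu(n)\,a^\lambda_{\nu,\kappa}$ counts an explicit set whose elements are recognized in polynomial time. In particular, this multiple is in $\SP$.
\item The problem of deciding whether $a^\lambda_{\nu,\kappa}>0$ is in $\mathsf{RP}$. More generally, $a^\lambda_{\nu,\kappa}\ge d$ can be tested with one-sided error in time polynomial in $n$ and $d$.
\end{enumerate}
Recognizing an element and testing positivity both take time $m!\,n^{O(1)}$, with an exponent independent of $m$.
\end{theorem}

The proof works for any group that permutes a family of diagrams, at a cost proportional to the order of the group. Section~\ref{S:lie} applies it to cyclic groups and wreath products. Section~\ref{S:lower} applies it to the lower degrees of symmetrized Heisenberg powers.

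These results fall short of Stanley's problem in two ways. The count in Theorem~\ref{T:main} must be divided by $N_\nu(n)$, so we do not prove that $a^\lambda_{\nu,\kappa}$ itself is in $\SP$. Also, the terms are efficiently computable only when $m!$ is polynomially bounded. We do not give a rule for the Kronecker coefficients; see \cite{LP} for recent progress on those.

Two ingredients come from earlier work. The determinants \eqref{E:delta} are of the kind that Schofield \cite{Sch} attached to pairs of representations of a quiver. Derksen and Weyman \cite{DW} proved that such determinants span the spaces counted by Littlewood--Richardson coefficients; see also Belkale \cite{Bel}. The idea of counting by the mean square of a random determinant is due to Godsil and Gutman \cite{GG}, and its Gaussian version to Barvinok \cite{Bar}. Here we compute the exact norm of every isotypic part of the determinant, which turns a spanning set into a count. No quiver theory is needed.

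The construction of the finite sum rests on a lemma about quadrature, which is proved in the Appendix.

\subsection{Terminology and general notations}

For symmetric functions we follow \cite{Mac}. Vector spaces are real. We write $[\lambda]$ for the Specht module, equipped with an invariant inner product, and $\chi^\lambda$ for its character. Its dimension is $|\lambda|!/H_\lambda$. The row and column of a cell $z$ are denoted by $r(z)$ and $c(z)$.

On a polynomial ring we use the inner product in which distinct monomials are orthogonal and $\|x_1^{a_1}x_2^{a_2}\cdots\|^2=a_1!\,a_2!\cdots$. A standard complex Gaussian variable $Z$ satisfies $\E[Z^a\overline Z^b]=\delta_{ab}\,a!$. Therefore $\|F\|^2=\E|F|^2$ when independent variables of this kind are substituted in $F$. The \emph{rank} of a polynomial $F(A,B)$ in two sets of variables is the least number of terms in an expression $F=\sum_iF_i(A)G_i(B)$.

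Partitions are always given in unary. A function is in $\SP$ if it counts strings of polynomial length that can be recognized in polynomial time. A decision problem is in $\mathsf{RP}$ if a randomized polynomial-time algorithm rejects every negative instance and accepts every positive instance with probability at least $1/2$.

\begin{definition}
A function $f$ with nonnegative integer values has a \emph{weighted rule} if $Nf\in\SP$ for some function $N$ that takes positive integer values and is computable in polynomial time.
\end{definition}

A weighted rule puts the condition $f>0$ in $\mathsf{NP}$, so it says much more than nonnegativity. For instance, the squares of the characters of the symmetric groups have no weighted rule unless the polynomial hierarchy collapses \cite{IPP}.

\part{The algebraic context}

\section{Symmetrized Heisenberg powers of species}\label{S:species}

The Heisenberg product of \cite{AFM} is given by
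\[
(\p\hp\q)[I]=\bigoplus_{I=S\cup T}\p[S]\otimes\q[T].
\]
Let $\p_\kappa$ be the species concentrated in degree $k$ with $\p_\kappa[k]=[\kappa]$. The group $S_m$ acts on
\begin{equation}\label{E:covers}
\p_\kappa^{\hp m}[I]=\bigoplus_{I=I_1\cup\dots\cup I_m}\p_\kappa[I_1]\otimes\dots\otimes\p_\kappa[I_m]
\end{equation}
by permuting the sets and the tensor factors.

\begin{definition}\label{D:power}
The \emph{symmetrized Heisenberg power} $s_\nu^{\#}[s_\kappa]$ is the Frobenius characteristic of the species $\Hom_{S_m}([\nu],\p_\kappa^{\hp m})$.
\end{definition}

Its components have degrees between $k$ and $mk$. In degree $k$ all the sets $I_t$ coincide, and we obtain the inner plethysm. In degree $mk$ they are disjoint, and we obtain $s_\nu[s_\kappa]$ \cite[Chapter I, Appendix A]{Mac}.

It is convenient to allow unequal shapes. Let $\kk=(\kappa^1,\dots,\kappa^m)$ be a family of partitions of total size $n$, and put $H_\kk=\prod_tH_{\kappa^t}$. Let $K$ be the disjoint union of their diagrams. We regard cells of different diagrams as lying in different rows and different columns, and we identify $S_n$ with the group of permutations of $K$. Let $Y$, $R$ and $C$ be the subgroups that preserve each diagram, each row and each column, respectively. Put
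\[
\bR=\sum_{\pi\in R}\pi,\qquad \bC=\sum_{\pi\in C}\sgn(\pi)\,\pi .
\]

A subgroup $\Gamma\subseteq S_m$ is \emph{admissible} if $\kappa^{\gamma(t)}=\kappa^t$ for all $\gamma\in\Gamma$ and all $t$. Such a group acts on $K$: the element $\gamma$ moves each cell of the $t$-th diagram to the same position in diagram $\gamma(t)$. It also acts on $[\kappa^1]\otimes\dots\otimes[\kappa^m]$ by permuting the factors. Thus, for $\lambda\vdash n$, the space
\[
M=M(\lambda;\kk)=\Hom_Y\bigl([\kappa^1]\otimes\dots\otimes[\kappa^m],\,[\lambda]\bigr)
\]
is a $\Gamma$-module, defined over $\mathbb Q$. For an irreducible complex character $\chi$ of $\Gamma$, let $a^\lambda_{\chi,\kk}$ be its multiplicity in $M$.

If all $\kappa^t$ equal $\kappa$ and $\Gamma=S_m$, Frobenius reciprocity gives
\begin{equation}\label{E:plethysm}
M\cong\bigoplus_{\nu\vdash m}[\nu]^{\oplus a^\lambda_{\nu,\kappa}} .
\end{equation}

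\begin{lemma}\label{L:young}
The elements $\bR$ and $\bC$ commute with $\Gamma$, the element $\bR\bC/H_\kk$ is idempotent, and $M\cong\bR\bC\,[\lambda]$ as $\Gamma$-modules.
\end{lemma}

\begin{proof}
The group $\Gamma$ normalizes $R$ and $C$, which gives the first assertion. The element $y=\bR\bC$ is the tensor product of the Young symmetrizers of the diagrams. Hence $y^2=H_\kk\,y$, and the left ideal $(\mathbb RY)y$ is $[\kappa^1]\otimes\dots\otimes[\kappa^m]$ \cite[\S4.2]{FH}. Conjugation by $\gamma$ permutes its tensor factors.

Evaluation at $y$ identifies $\Hom_Y((\mathbb RY)y,[\lambda])$ with $y[\lambda]$. This identification is $\Gamma$-equivariant, because $(\gamma\varphi)(y)=\gamma\,\varphi(\gamma^{-1}y\gamma)=\gamma\,\varphi(y)$.
\end{proof}

\section{The determinant of a family of diagrams}\label{S:determinant}

Let $A$ be a matrix of indeterminates indexed by the rows of $\lambda$ and the rows of $K$. Let $B$ be another, indexed by the columns of $\lambda$ and the columns of $K$. Fix total orders on $\lambda$ and $K$, so that every bijection $K\to\lambda$ has a sign.

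\begin{definition}
For $\gamma\in\Gamma$, let
\[
\Delta_\gamma=\det\bigl(A_{r(z),\,r(\gamma x)}\;B_{c(z),\,c(x)}\bigr)_{z\in\lambda,\;x\in K}.
\]
For $e=\sum_\gamma e_\gamma\gamma\in\mathbb R\Gamma$, let $\Delta_e=\sum_\gamma e_\gamma\Delta_\gamma$.
\end{definition}

For equal shapes this is \eqref{E:delta}. Note that $\gamma$ acts on the indices of $A$ only.

\begin{theorem}\label{T:norm}
Let $e\in\mathbb R\Gamma$ be an idempotent with $e_\gamma=e_{\gamma^{-1}}$ for all $\gamma$. Then
\[
\|\Delta_e\|^2=H_\lambda H_\kk\,\dim eM
\qquad\text{and}\qquad
\rk\Delta_e=\dim eM .
\]
\end{theorem}

For example, take three copies of $\kappa=(2)$, and $\lambda=(2,2,2)$. Then $A$ is a $3\times3$ matrix, $B$ consists of three $2\times2$ blocks, and
\[
\Delta_\sigma=\pm(\det A)^2\,\det B^{(1)}\det B^{(2)}\det B^{(3)},
\]
with a sign independent of $\sigma$. This polynomial has rank one and squared norm $144\cdot2^3=H_\lambda H_\kappa^3$. We recover that $s_{222}$ occurs once in $s_3[s_2]$, and does not occur in $s_{21}[s_2]$ or $s_{111}[s_2]$.

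\begin{proof}[Proof of Theorem~\ref{T:norm}]
Write $U=[\lambda]$ and choose an orthonormal basis $(u_a)$ of $U$. We first express the determinant through this basis.

Let $P$ be the space with orthonormal basis the distinct words $r\circ b$, where $b$ runs over the bijections $K\to\lambda$. Define $P'$ in the same way from the words $c\circ b$. With the action $\pi\cdot w=w\circ\pi^{-1}$, these are the Young permutation modules of types $\lambda$ and $\lambda'$. Consider
\[
\Omega=\sum_b\sgn(b)\,(r\circ b)\otimes(c\circ b)\in P\otimes P'.
\]
A bijection is determined by its two words, so $\|\Omega\|^2=n!$. Moreover, $(\pi\otimes\pi)\Omega=\sgn(\pi)\Omega$ for all $\pi\in S_n$.

By Young's rule, $U$ is the only common constituent of $P$ and $P'\otimes\sgn$, and it occurs once in each. Choose isometric embeddings $\iota:U\to P$ and $\iota':U\to P'$ with
\[
\iota(\pi u)=\pi\,\iota(u),\qquad \iota'(\pi u)=\sgn(\pi)\,\pi\,\iota'(u).
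\]
Since $U$ is absolutely irreducible, the vectors of $P\otimes P'$ that transform by the sign form a line. This line is spanned by $\sum_a\iota(u_a)\otimes\iota'(u_a)$, whose squared norm is $n!/H_\lambda$. After replacing $\iota'$ by $-\iota'$ if necessary, we get
\begin{equation}\label{E:omega}
\Omega=\sqrt{H_\lambda}\,\sum_a\iota(u_a)\otimes\iota'(u_a).
\end{equation}

To basis words $w\in P$ and $v\in P'$ attach the monomials
\[
A^w=\prod_{x\in K}A_{w(x),\,r(x)},\qquad B^v=\prod_{x\in K}B_{v(x),\,c(x)} .
\]
Extend both assignments linearly, and put $\alpha(u)=A^{\iota(u)}$ and $\beta(u)=B^{\iota'(u)}$. The Leibniz expansion and \eqref{E:omega} give
\[
\Delta_\gamma=\sum_b\sgn(b)\,A^{\gamma\cdot(r\circ b)}B^{c\circ b}
=\sqrt{H_\lambda}\,\sum_a\alpha(\gamma u_a)\,\beta(u_a).
\]
Therefore
\begin{equation}\label{E:expansion}
\Delta_e=\sqrt{H_\lambda}\,\sum_a\alpha(eu_a)\,\beta(u_a).
\end{equation}

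Next we compute the inner products of these factors. We have $A^w=A^{w'}$ exactly when $w$ and $w'$ lie in the same $R$-orbit. In that case $\|A^w\|^2$ is the order of the stabilizer of $w$ in $R$. Hence
\[
\langle A^w,A^{w'}\rangle=\#\{\pi\in R: w=\pi\cdot w'\}=\langle w,\bR w'\rangle .
\]
In the same way, $\langle B^v,B^{v'}\rangle=\sum_{\pi\in C}\langle v,\pi\cdot v'\rangle$. Taking into account the sign in the definition of $\iota'$, we obtain the following identities of operators on $U$:
\begin{equation}\label{E:gram}
\alpha^*\alpha=\bR,\qquad \beta^*\beta=\bC .
\end{equation}

The operators $e$, $\bR$ and $\bC$ are self-adjoint, and $e$ commutes with the other two. From \eqref{E:expansion} and \eqref{E:gram},
\[
\|\Delta_e\|^2=H_\lambda\sum_{a,a'}\langle eu_a,\bR eu_{a'}\rangle\,\langle u_a,\bC u_{a'}\rangle
=H_\lambda\tr_U(e\bR\bC).
\]
By Lemma~\ref{L:young}, the operator $e\bR\bC/H_\kk$ is an idempotent whose image is isomorphic to $eM$. This proves the first formula.

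By \eqref{E:expansion}, the rank of $\Delta_e$ is the rank of the linear map $\alpha e\beta^*$. The map $\alpha^*$ is injective on the image of $\alpha$, and $\beta^*\beta$ has the same image as $\beta^*$. So this rank equals that of $\alpha^*\alpha\,e\,\beta^*\beta=e\bR\bC$, which is $\dim eM$.
\end{proof}

For counting we need polynomials with integer coefficients. Let $\chi$ be an irreducible character of $\Gamma$. Let $g$ be the number of its distinct Galois conjugates, and let $\psi$ be their sum. Then $\psi$ takes integer values and $\psi(\gamma^{-1})=\psi(\gamma)$. Put
\[
D_\chi=\sum_{\gamma\in\Gamma}\psi(\gamma)\,\Delta_\gamma\in\mathbb Z[A,B].
\]

\begin{corollary}\label{C:character}
We have
\[
\|D_\chi\|^2=\frac{g\,|\Gamma|^2}{\chi(1)}\,H_\lambda H_\kk\;a^\lambda_{\chi,\kk}
\qquad\text{and}\qquad
\rk D_\chi=\psi(1)\,a^\lambda_{\chi,\kk}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:norm} to the central idempotent $e=\frac{\chi(1)}{|\Gamma|}\sum_\gamma\psi(\gamma)\gamma$. Since $M$ is defined over $\mathbb Q$, all conjugates of $\chi$ have the same multiplicity in it. Thus $\dim eM=g\,\chi(1)\,a^\lambda_{\chi,\kk}$.
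\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Take $\Gamma=S_m$ and $\chi=\chi^\nu$ in Corollary~\ref{C:character}, and use \eqref{E:plethysm}. Here $g=1$ and $|\Gamma|^2/\chi(1)=m!\,H_\nu$.
\end{proof}

\part{The enumerative context}

\section{A weighted rule for plethysm coefficients}\label{S:rule}

An approximation of the Gaussian integral would not give an exact count. We use instead a finite distribution on the integers whose first moments are exactly Gaussian, up to scale. Let $\xi$ be a real Gaussian variable with mean $0$ and variance $1$.

\begin{lemma}\label{L:quadrature}
Given $n\ge1$, one can compute, in time polynomial in $n$, integers $x_0,\dots,x_{2n}$ and positive integers $s,w_0,\dots,w_{2n}$ such that, with $W=\sum_iw_i$,
\[
\sum_{i=0}^{2n}w_i\,x_i^{\,j}=W s^j\,\E[\xi^j]\qquad(0\le j\le 2n).
\]
\end{lemma}

The proof is given in Section~\ref{S:appendix}.

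Enlarge $A$ and $B$ to $n\times n$ matrices by adding unused variables. A \emph{filling} $\varphi$ assigns a pair $(i,i')\in\{0,\dots,2n\}^2$ to each of these $2n^2$ variables. Let $w(\varphi)$ be the product of the numbers $w_iw_{i'}$ over all the variables. Let $D_\chi(\varphi)$ be the Gaussian integer obtained by giving each variable the value $x_i+x_{i'}\sqrt{-1}$. The \emph{weight} of the filling is the nonnegative integer
\[
\operatorname{wt}(\varphi)=\frac{n!}{H_\lambda}\cdot\frac{n!}{H_\kk}\cdot w(\varphi)\cdot|D_\chi(\varphi)|^2 .
\]
Finally, put
\[
N(n,\Gamma,\chi)=W^{4n^2}(2s^2)^{2n}\,(n!)^2\,\frac{g\,|\Gamma|^2}{\chi(1)} .
\]
This positive integer depends on $\lambda$ and $\kk$ only through their size.

\begin{theorem}\label{T:rule}
Let $\Gamma$ be admissible for $\kk$, and let it be given as the list of its elements together with the values of $\psi$.
\begin{enumerate}
\item The number of pairs $(\varphi,j)$, where $\varphi$ is a filling and $j$ is an integer with $1\le j\le\operatorname{wt}(\varphi)$, is
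\[
N(n,\Gamma,\chi)\;a^\lambda_{\chi,\kk}.
\]
These pairs have bit length $(n+m)^{O(1)}$ and can be recognized in time $|\Gamma|\,(n+m)^{O(1)}$.
\item Given $d\ge1$, a randomized algorithm runs in time polynomial in $n$, $m$, $|\Gamma|$ and $d$, always rejects if $a^\lambda_{\chi,\kk}<d$, and accepts with probability at least $1/2$ otherwise. For $d=1$, time $|\Gamma|\,(n+m)^{O(1)}$ suffices.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Give the filling $\varphi$ the probability $w(\varphi)/W^{4n^2}$. The real and imaginary parts of the variables are then independent. By Lemma~\ref{L:quadrature}, each has the same moments as $s\xi$ up to order $2n$.

The polynomial $D_\chi$ is homogeneous of degree $n$ in $A$ and of degree $n$ in $B$. So $|D_\chi|^2$ has degree at most $2n$ in each real or imaginary part. Its expectation is therefore unchanged if every variable is replaced by $s\sqrt2$ times a standard complex Gaussian variable. By homogeneity,
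\[
\sum_\varphi w(\varphi)\,|D_\chi(\varphi)|^2=W^{4n^2}(2s^2)^{2n}\,\|D_\chi\|^2 .
\]
Corollary~\ref{C:character} now gives the count.

To find $\operatorname{wt}(\varphi)$ we evaluate $|\Gamma|$ determinants of order $n$, whose entries are Gaussian integers of polynomial bit length. Each takes polynomial time. Since $|\psi(\gamma)|\le|\Gamma|\le m!$, the weight has polynomial bit length as well.

(2) Put $h=d\,\psi(1)$. Take independent copies $A_1,\dots,A_h$ of $A$ and $B_1,\dots,B_h$ of $B$, and consider the polynomial
\[
\Phi=\det\bigl(D_\chi(A_i,B_j)\bigr)_{1\le i,j\le h}.
\]
Write $D_\chi=\sum_{l=1}^{\rho}F_l(A)G_l(B)$, where $\rho=\rk D_\chi$. If $\rho<h$, then $\Phi=0$.

Suppose that $\rho\ge h$. The polynomials $F_l$ are linearly independent, and so are the $G_l$. Hence there are $\rho$ values of $A$ and $\rho$ values of $B$ at which the $\rho\times\rho$ matrix of values of $D_\chi$ is invertible. One of its $h\times h$ minors is nonzero, so $\Phi\ne0$.

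By Corollary~\ref{C:character}, we conclude that $\Phi\neq0$ if and only if $a^\lambda_{\chi,\kk}\ge d$. The degree of $\Phi$ is at most $2nh$. Evaluate it at independent uniform integers from an interval whose length is the least power of two that is at least $4nh$, and accept if the value is nonzero. The Schwartz--Zippel lemma gives the stated probability. For $d=1$ it is enough to apply the same test to $D_\chi$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Use Theorem~\ref{T:rule} with $\Gamma=S_m$ and $\chi=\psi=\chi^\nu$, and put $N_\nu(n)=N(n,S_m,\chi^\nu)$.
\end{proof}

\begin{remark}
The rule is not a disguised evaluation of the coefficient. Indeed, the numbers $a^\lambda_{\nu,\kappa}$, for $\nu\vdash m$, determine $\langle p_m[s_\kappa],s_\lambda\rangle$. Let $\lambda$ have empty $m$-core and $m$-quotient $(\mu,\mu^*,\varnothing,\dots,\varnothing)$. By Littlewood's formula (see \cite{LLT}), this scalar product is $\pm\langle s_\mu s_{\mu^*},s_\kappa\rangle$. Littlewood--Richardson coefficients are $\SP$-hard for unary input \cite{Pan}. Hence, for every fixed $m\ge2$, computing the coefficients with $|\nu|=m$ is $\SP$-hard under Turing reductions.
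\end{remark}

\section{From Schur functors to Lie functors}\label{S:lie}

The cost in Theorem~\ref{T:rule} is governed by the order of $\Gamma$, so the number of factors may grow when the group is small. Let $Z_m\subseteq S_m$ be generated by a long cycle, and let $\zeta$ be a faithful linear character of $Z_m$. Put
\[
\ell^{(j)}_m=\ch\Ind_{Z_m}^{S_m}\zeta^j .
\]
The function $\ell_m=\ell_m^{(1)}$ is the character of the $m$-th component of a free Lie algebra \cite[Chapter 8]{Reu}. Thus $\ell_m[s_\kappa]$ describes that component when the space of generators is an irreducible polynomial representation of a general linear group.

\begin{corollary}
The coefficient $\langle\ell_m^{(j)}[s_\kappa],s_\lambda\rangle$ has a weighted rule, and its positivity is in $\mathsf{RP}$. Here $m$, $j$, $\kappa$ and $\lambda$ are all part of the input.
\end{corollary}

\begin{proof}
By \eqref{E:plethysm} and Frobenius reciprocity, the coefficient is the multiplicity of $\zeta^j$ in the restriction of $M$ to $Z_m$. This group has $m$ elements. The values of $\psi$ are Ramanujan sums, computable in time polynomial in $m$. Apply Theorem~\ref{T:rule}.
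\end{proof}

If $\mu$ has $m_i$ parts equal to $i$, its higher Lie character is
\[
L_\mu=\prod_ih_{m_i}[\ell_i].
\]
Thrall's problem asks for the Schur expansion of $L_\mu$. When the parts are distinct, it is solved by the major index rule of Kra\'skiewicz and Weyman (see \cite[Chapter 8]{Reu}) together with the Littlewood--Richardson rule.

\begin{corollary}
Fix $b$. On the partitions $\mu$ in which no part occurs more than $b$ times, the coefficient $\langle L_\mu,s_\lambda\rangle$ has a weighted rule.
\end{corollary}

\begin{proof}
The function $h_{m_i}[\ell_i]$ is induced from the linear character $\chi_i$ of $\Gamma_i=Z_i\wr S_{m_i}$ that equals $\zeta$ on each cyclic factor and is trivial on $S_{m_i}$. The order of $\Gamma_i$ is at most $b!\,i^b$, and the values of $\psi$ are again Ramanujan sums.

Apply Theorem~\ref{T:rule} to a family of $im_i$ one-cell diagrams, for which $M(\lambda^i;\kk)=[\lambda^i]$. It gives a set counted by $N_i\,\langle h_{m_i}[\ell_i],s_{\lambda^i}\rangle$, where $N_i=N(im_i,\Gamma_i,\chi_i)$ does not depend on $\lambda^i$. Now
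\[
\langle L_\mu,s_\lambda\rangle=\sum_{(\lambda^i)}\Bigl\langle\prod_is_{\lambda^i},\,s_\lambda\Bigr\rangle\prod_i\langle h_{m_i}[\ell_i],s_{\lambda^i}\rangle ,
\]
where $i$ runs over the distinct parts of $\mu$. After multiplication by $\prod_iN_i$, the right side counts the choices of a family $(\lambda^i)$, a chain of Littlewood--Richardson tableaux, and one element of each of those sets.
\end{proof}

\section{The lower degrees of symmetrized Heisenberg powers}\label{S:lower}

Theorem~\ref{T:main} concerns the top component of $s_\nu^{\#}[s_\kappa]$. The version with unequal shapes lets us descend from it.

\begin{theorem}
Fix $\nu\vdash m$ and $d\ge0$. For arbitrary $\kappa$ and $\lambda$ with $|\lambda|=m|\kappa|-d$, the coefficient $\langle s_\nu^{\#}[s_\kappa],s_\lambda\rangle$ has a weighted rule, and its positivity is in $\mathsf{RP}$.
\end{theorem}

\begin{proof}
Put $n=|\lambda|$. In a nonzero summand of \eqref{E:covers} with $|I|=n$, let $O$ be the set of points that belong to at least two of the sets $I_t$. Then
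\[
\sum_t|I_t\cap O|=|O|+d\ge2|O|.
\]
Thus $|O|\le d$ and $\sum_t|I_t\cap O|\le2d$.

Let $\p_{\kappa/\mu}$ be the species of the skew Specht module. The branching rule provides a natural isomorphism
\[
\p_\kappa[S\sqcup T]\cong\bigoplus_{\mu\subseteq\kappa}\p_\mu[S]\otimes\p_{\kappa/\mu}[T].
\]
We use this same isomorphism in each factor, with $S=I_t\setminus O$ and $T=I_t\cap O$. It identifies the component of degree $n$ of $\p_\kappa^{\hp m}$, compatibly with $S_m$, with the sum of Cauchy products
\begin{equation}\label{E:split}
\bigoplus_{\kk}\p_{\kappa^1}\cdots\p_{\kappa^m}\cdot\q_\kk .
\end{equation}
Here $\kappa^t\subseteq\kappa$, and the number $j=n-\sum_t|\kappa^t|$ lies between $0$ and $d$. The species $\q_\kk$ is concentrated in degree $j$, where it is given by
\[
\q_\kk[O]=\bigoplus_{(T_1,\dots,T_m)}\ \bigotimes_t\p_{\kappa/\kappa^t}[T_t].
\]
This sum runs over the families of subsets that cover each point of $O$ at least twice.

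The group $S_m$ permutes the summands of \eqref{E:split}. The stabilizer $\Gamma_\kk$ of $\kk$ is a product of symmetric groups. For $\rho\vdash j$, it acts on $Q_{\kk,\rho}=\Hom_{S_j}([\rho],\q_\kk[j])$. It is also admissible for the longer family $(\kk,\rho)$, whose last member it fixes. The multiplicity space of $[\lambda]$ in the summand $\kk$ is the $\Gamma_\kk$-module
\[
\bigoplus_{\rho\vdash j}M\bigl(\lambda;(\kk,\rho)\bigr)\otimes Q_{\kk,\rho}.
\]
By Frobenius reciprocity,
\begin{equation}\label{E:lower}
\langle s_\nu^{\#}[s_\kappa],s_\lambda\rangle
=\sum_{\kk}\sum_{\rho\vdash j}\sum_{\chi}
\dim\Hom_{\Gamma_\kk}\bigl([\nu],\,\chi\otimes Q_{\kk,\rho}\bigr)\;a^\lambda_{\chi,(\kk,\rho)} .
\end{equation}
In this formula $\kk$ runs over representatives of the $S_m$-orbits, and $\chi$ runs over the irreducible representations of $\Gamma_\kk$.

Each $\kk$ is obtained by deleting at most $2d$ cells from $m$ copies of $\kappa$. So \eqref{E:lower} has polynomially many terms, and they can be listed in polynomial time. The order of $\Gamma_\kk\times S_j$ and the dimension of $\q_\kk[j]$ are bounded in terms of $m$ and $d$. Young's seminormal form for skew shapes gives rational matrices for this action. Hence the dimensions in \eqref{E:lower} can be computed in polynomial time from characters.

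Theorem~\ref{T:rule} applies to each of the remaining factors. Clearing their polynomially many denominators gives a weighted rule. Testing those factors whose coefficient in \eqref{E:lower} is nonzero decides positivity.
\end{proof}

\part{Appendix}

\section{The proof of Lemma~\ref{L:quadrature}}\label{S:appendix}

\begin{proof}
We move the nodes of Gauss--Hermite quadrature to nearby rational numbers, and check that the weights stay positive.

Put $q=2n+1\ge3$ and $L=(2q)^q$. Given distinct real numbers $y_0,\dots,y_{2n}$, define
\[
P_i(y)=\E\prod_{l\ne i}(\xi-y_l),\qquad
\omega_i(y)=\frac{P_i(y)}{\prod_{l\ne i}(y_i-y_l)} .
\]
By Lagrange interpolation,
\begin{equation}\label{E:moments}
\sum_i\omega_i(y)\,y_i^{\,j}=\E[\xi^j]\qquad(0\le j\le2n).
\end{equation}

Let $\mathrm{He}(x)=x^q-\binom q2x^{q-2}+\cdots$ be the monic Hermite polynomial of degree $q$ for the law of $\xi$. It has integer coefficients and simple real roots $t_0<\dots<t_{2n}$. The classical formula for the weights of Gauss quadrature \cite[\S15.3]{Sze} reads, in this normalization,
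\[
\omega_i(t)=\frac{q!}{\mathrm{He}'(t_i)^2}>0 .
\]

Since $\sum_it_i^2=q(q-1)$, we have $|t_i|\le q$. Any product of at most $q$ differences of roots is then at most $L$ in absolute value. In particular $|\mathrm{He}'(t_i)|\le L$, and so
\[
|P_i(t)|=\frac{q!}{|\mathrm{He}'(t_i)|}\ge L^{-1}.
\]
The weights sum to $1$, which forces $|\mathrm{He}'(t_i)|\ge1$. It follows that $|t_i-t_l|\ge L^{-1}$ for $i\neq l$.

On the box $|y_l|\le q+1$, every first partial derivative of $P_i$ has absolute value at most
\[
\E\bigl(|\xi|+q+1\bigr)^q\le\bigl(\sqrt q+q+1\bigr)^q\le L .
\]
Here we used Minkowski's inequality and the bound $(\E|\xi|^q)^{1/q}\le\sqrt q$.

Take $s=L^3$, and compute integers $x_i$ with $|x_i-st_i|\le1$. This requires only polynomially many digits of the real roots of an integer polynomial of polynomial size, so it takes polynomial time. Put $y_i=x_i/s$. The numbers $y_i$ are distinct and ordered like the $t_i$, and
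\[
|P_i(y)-P_i(t)|\le qL\cdot L^{-3}<L^{-1}.
\]
Thus the numerator and the denominator of $\omega_i(y)$ have the same signs as those of $\omega_i(t)$, and $\omega_i(y)>0$.

The moments of $\xi$ are explicit integers, so the $\omega_i(y)$ are rational numbers computable in polynomial time. Let $W$ be a common denominator and put $w_i=W\omega_i(y)$. Multiplying \eqref{E:moments} by $Ws^j$ gives the lemma.
\end{proof}

\end{document}
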